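\documentclass[final]{siamltex}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{remark}[theorem]{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Convergence rates of the sparse grid discontinuous Galerkin method for linear transport equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $L^2$ error of the sparse grid discontinuous Galerkin method of degree $k$ for linear transport equations in any dimension. Up to logarithms, the known convergence rate is $k+1/2$, for constant velocity. We show that this rate is not sharp for constant velocity and is not valid for general variable velocity. For every constant velocity we prove the rate $k+3/4$. For variable velocity we prove the rate $k+1/2$ under explicit conditions, and we show that without them the worst-case rate is exactly $k$. In particular, for kinetic free streaming on a symmetric velocity interval and for solid body rotation, the rate $k+1/2$ holds for every odd $k$, while the rate is exactly $k$ for every even $k\ge2$. The improved upper bounds are obtained with correction functions. Whether the rate is $k+1$ for constant velocity remains open.
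\end{abstract}

\section{Introduction}

Sparse grids reduce the number of unknowns of a $d$-dimensional tensor product discretization from $O(h^{-d})$ to $O(h^{-1}|\log h|^{d-1})$; see the survey \cite{BG}. Wang, Tang, Guo and Cheng \cite{WTGC} combined them with discontinuous Galerkin (DG) methods for elliptic equations, using the multiwavelets of Alpert \cite{Alpert}. Guo and Cheng \cite{GC} then introduced the sparse grid DG method for transport equations and applied it to kinetic simulations. For constant velocity and polynomials of degree $k$, they proved the error bound $O(|\log h|^dh^{k+1/2})$. Later work treats central DG schemes \cite{TCZC}, radiative transfer \cite{HY}, streamline diffusion \cite{Zeiser} and, very recently, the sharp CFL condition for $k=0$ \cite{Huang}.

The exponent $k+1/2$ is also the classical one for DG methods on general meshes \cite{JP}, where it cannot be improved in general \cite{Peterson}. On full Cartesian grids the exponent is $k+1$ \cite{LR}. This leaves two questions about sparse grids. Is the rate $k+1/2$ sharp for smooth solutions? Does it remain valid for variable velocity, as required in kinetic applications? As far as we know, neither has been answered.

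The answer to both questions is negative. Ignoring logarithms, we prove the following in every dimension $d\ge2$.
\begin{itemize}
\item For constant velocity and every $k\ge0$, the rate is at least $k+3/4$ (Theorem~\ref{thm:const}).
\item For variable velocity, the rate is at least $k$. It is at least $k+1/2$ if each velocity component is identically zero, has no zero, or is a linear function of another coordinate whose zero avoids the Gauss points (Theorem~\ref{thm:var}).
\item For every $k\ge1$ there are smooth divergence-free velocities for which the rate is exactly $k$. For even $k\ge2$ this happens for free streaming and for solid body rotation (Theorem~\ref{thm:lower} and Corollary~\ref{cor:kinetic}).
\end{itemize}
We do not determine the exact rate for constant velocity, which lies between $k+3/4$ and $k+1$.

Our main tool is the correction function technique of Cao and Zhang \cite{CZ} and of Cao, Zhang and Zou \cite{CZZ}; see \cite{CSYZ} for full two-dimensional grids. One modifies a projection of the exact solution by a small function that cancels the leading term of the error equation, and compares the result with the numerical solution by an energy estimate. In those works the starting point is a Gauss--Radau projection. On a sparse grid, a correction made for one direction has jumps in the other directions, and these interact with test functions on much finer meshes. We avoid this in two steps. We correct only the components that are finer than $h^{1/2}$ in the direction under consideration. We then smooth the correction in the remaining directions without changing its moments on the mesh of size $h^{1/2}$. For variable velocity, a second kind of correction restores the orthogonality that the variable coefficient destroys. When this second correction fails to exist, the scheme can have spurious conserved quantities, and these lead to the lower bound.

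Section 2 describes the scheme. The correction functions are constructed in Section 3, and the upper and lower error bounds are proved in Section 4. Section 5 applies them to kinetic examples, and Section 6 lists what remains open.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\Omega=(0,1)^d$. Functions may be complex valued. The mixed Sobolev norm of order $s$ is
\[
\|v\|_s^2=\sum_{0\le\beta_1,\dots,\beta_d\le s}\|\partial^\beta v\|^2 .
\]
We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $k$, $d$, the final time, the velocity and a bound for the flux parameters, but not on $h$ or the solution. We write $A\sim B$ if $A\lesssim B\lesssim A$. The Legendre polynomial of degree $i$ on $[-1,1]$, with $L_i(1)=1$, is denoted by $L_i$.

\section{Sparse grid DG schemes}

We consider
\begin{equation}\label{pde}
u_t+\nabla\cdot(au)=0\quad\mbox{in }\Omega\times(0,T],\qquad u(\cdot,0)=u_0 .
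\end{equation}
The real velocity $a=(a_1,\dots,a_d)$ is smooth on $\bar\Omega$ and independent of $t$. The boundary conditions are periodic in the following sense. The component $a_m$ takes the same values on the faces $x_m=0$ and $x_m=1$, and so does $u$ unless $a_m\equiv0$.

The cells of level $n$ are the $2^n$ equal subintervals of $(0,1)$. Let $V_n$ be the space of functions that belong to $\bP_k$, the polynomials of degree at most $k$, on each such cell. Let $P_n$ be the $L^2$ projection onto $V_n$, and set $Q_0=P_0$ and $Q_n=P_n-P_{n-1}$. A superscript $m$ means that the operator acts in the variable $x_m$. For a multi-index $l$, put $|l|=\sum_ml_m$ and $Q_l=\prod_mQ^m_{l_m}$, and let $W_l$ be the range of $Q_l$. For $N\ge1$ and $h=2^{-N}$, the sparse grid space and its $L^2$ projection are
\[
V_h=\bigoplus_{|l|\le N}W_l,\qquad P=\sum_{|l|\le N}Q_l .
\]

Let $\Gamma_m^n$ be the union of the hyperplanes $x_m\in2^{-n}\bZ$ in $\bar\Omega$, with $x_m=0$ and $x_m=1$ identified, and let $\Gamma_m=\Gamma_m^N$. On $\Gamma_m$ we denote the left and right traces by $v^-$ and $v^+$, and set $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$. The inner product of $L^2(\Gamma_m)$ is $\langle\cdot,\cdot\rangle_m$. Derivatives of piecewise smooth functions are taken cell by cell.

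Once a direction $m$ is fixed, we write $x'=(x_r)_{r\ne m}$, $l'=(l_r)_{r\neq m}$ and $Q'_{l'}=\prod_{r\ne m}Q^r_{l_r}$. For $|l'|\le N$,
\begin{equation}\label{slice}
Q'_{l'}P=P^m_nQ'_{l'},\qquad n=N-|l'| .
\end{equation}
Thus every $\phi\in V_h$ is the orthogonal sum of the functions $\phi_{l'}=Q'_{l'}\phi$, and $\phi_{l'}$ belongs to $V_n$ as a function of $x_m$. In particular,
\begin{equation}\label{slice2}
[\phi_{l'}]=0\ \mbox{ on }\Gamma_m\setminus\Gamma_m^n,\qquad
\|\partial_m\phi_{l'}\|\lesssim2^n\|\phi_{l'}\|,\qquad
\partial_m\phi\in V_h .
\end{equation}

The scheme of \cite{GC} seeks $u_h(t)\in V_h$ such that
\begin{equation}\label{scheme}
\cR(u_h;\phi):=(\partial_tu_h,\phi)+B(u_h,\phi)=0\qquad\forall\phi\in V_h,
\end{equation}
where $B=\sum_mB_m$ and
\[
B_m(v,\phi)=-(a_mv,\partial_m\phi)-\Big\langle a_m\{v\}-\frac{\alpha_m}{2}[v],[\phi]\Big\rangle_m .
\]
We assume that $|a_m|\le\alpha_m\lesssim1$, and that $\alpha_m=0$ if $a_m\equiv0$. The choice $\alpha_m=|a_m|$ is the upwind flux, and $\alpha_m=\max_{\bar\Omega}|a_m|$ is the Lax--Friedrichs flux. The two coincide for constant velocity. Unless stated otherwise, $u_h(0)=Pu_0$.

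The exact solution also satisfies $\cR(u;\phi)=0$ for $\phi\in V_h$. Integration by parts gives
\begin{equation}\label{energy}
\mathrm{Re}\,B(\phi,\phi)=\frac12\big((\nabla\cdot a)\phi,\phi\big)+\frac12|\phi|_\alpha^2,\qquad
|\phi|_\alpha^2:=\sum_m\langle\alpha_m[\phi],[\phi]\rangle_m .
\end{equation}
We set $\tn{\phi}=\|\phi\|+|\phi|_\alpha$.

The one-dimensional approximation estimates, applied in each variable, give
\begin{equation}\label{Ql}
\|Q_lv\|\lesssim2^{-(k+1)|l|}\|v\|_{k+1},\qquad
\sum_{|l|>N}\|Q_lv\|\lesssim N^{d-1}h^{k+1}\|v\|_{k+1}.
\end{equation}
Summing squares, we also have $\|v-Pv\|\lesssim N^{(d-1)/2}h^{k+1}\|v\|_{k+1}$. By \eqref{slice}, $\|Q'_{l'}\partial_m(v-Pv)\|\lesssim2^{-|l'|}h^k\|v\|_{k+1}$ for $|l'|\le N$, and the same bound is immediate for $|l'|>N$. The trace inequality on cells of size $h$ therefore yields
\begin{equation}\label{approx}
\|v-Pv\|+h^{1/2}\|(v-Pv)^\pm\|_{L^2(\Gamma_m)}\lesssim N^{(d-1)/2}h^{k+1}\|v\|_{k+1}.
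\end{equation}

\section{Construction of special interpolation functions}

We look for $u_I\in V_h$ that is close to $u$ and has a small residual $\cR(u-u_I;\cdot)$. Throughout,
\[
J=\lceil N/2\rceil,\qquad\mbox{so that}\quad N-J\le J\quad\mbox{and}\quad 2^J\sim h^{-1/2}.
\]

\subsection{Correction functions for constant velocity}

Let $a$ be constant and $\alpha_m=|a_m|$. The reflection $x_m\mapsto1-x_m$ preserves $V_h$, so we may assume that all $a_m\ge0$. The numerical flux is then $a_mv^-$. Let $\cM=\{m:a_m>0\}$. For $|l'|\le N$ and $n=N-|l'|$, define
\[
T_{m,l'}v=\big((I-P_n^m)Q'_{l'}v\big)^-\Big|_{\Gamma_m^n},\qquad
\cT_m(v)^2=\sum_{|l'|\le N}\|T_{m,l'}v\|_{L^2(\Gamma_m^n)}^2 .
\]

\begin{lemma}\label{lem:trace}
Let $v$ be piecewise $H^1$ on the full grid of size $h$. Then
\begin{equation}\label{T1}
|B(v-Pv,\phi)|\lesssim\sum_{m\in\cM}\cT_m(v)\,|\phi|_\alpha\qquad\forall\phi\in V_h .
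\end{equation}
If $v$ is of class $H^1(0,1)$ in $x_m$, then
\begin{equation}\label{T2}
\cT_m(v)^2\lesssim\|v\|\,\|\partial_mv\| .
\end{equation}
If $\|v\|_{k+1}<\infty$, then
\begin{equation}\label{T3}
\|T_{m,l'}v\|_{L^2(\Gamma_m^n)}\lesssim2^{n/2}h^{k+1}\|v\|_{k+1}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\partial_m\phi\in V_h$, the volume terms of $B(v-Pv,\phi)$ vanish. By \eqref{slice} and \eqref{slice2},
\[
B_m(v-Pv,\phi)=-a_m\sum_{|l'|\le N}\big(T_{m,l'}v,[\phi_{l'}]\big)_{L^2(\Gamma_m^n)} .
\]
The functions $[\phi_{l'}]$ are mutually orthogonal on $\Gamma_m$, and \eqref{T1} follows.

Let $f$ be a function on a cell of length $H=2^{-n}$, and let $e=f-P_nf$. At either endpoint,
\[
|e|^2\le H^{-1}\|e\|^2+2\|e\|\,\|e'\|,
\]
with norms taken over the cell. We have $\|e\|\le\|f\|$, $\|e\|\lesssim H\|f'\|$ and $\|e'\|\lesssim\|f'\|$, so the right side is $\lesssim\|f\|\,\|f'\|$. Take $f=Q'_{l'}v$, integrate in $x'$, and sum over the cells and over $l'$. The Cauchy--Schwarz inequality gives \eqref{T2}. The right side is also $\lesssim H^{2k+1}\|f^{(k+1)}\|^2$. Together with $\|Q'_{l'}\partial_m^{k+1}v\|\lesssim2^{-(k+1)|l'|}\|v\|_{k+1}$, this gives \eqref{T3}.
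\end{proof}

The next lemma replaces a piecewise polynomial by a trigonometric polynomial with the same moments.

\begin{lemma}\label{lem:S}
There are an integer $K$, depending only on $k$, and a linear map $S$ from $V_J$ into the $1$-periodic trigonometric polynomials of degree at most $K2^J$, such that $P_JSv=v$ and $\|Sv\|\le2\|v\|$ for all $v\in V_J$.
\end{lemma}
\begin{proof}
Let $F$ be the $L^2$ projection onto these trigonometric polynomials, and extend $v\in V_J$ periodically. For $0<\delta\le2^{-J}$, inverse inequalities give $\|v(\cdot+\delta)-v\|^2\le C_k2^J\delta\|v\|^2$. We average this over $0<\delta<\delta_0:=(K2^J)^{-1}$. For $|\omega|\delta_0\ge1$, the average of $|e^{2\pi\ii\omega\delta}-1|^2$ is at least $1$. Parseval's identity thus gives $\|v-Fv\|^2\le C_kK^{-1}\|v\|^2$.

Choose $K\ge2C_k$. Then $(P_JFv,v)=\|Fv\|^2\ge\frac12\|v\|^2$. Hence $P_JF$ is invertible on $V_J$, and its inverse has norm at most $2$. Take $S=F(P_JF)^{-1}$.
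\end{proof}

By linearity it will suffice to treat the solutions
\begin{equation}\label{mode}
u=e^{2\pi\ii\kappa\cdot(x-at)},\quad\kappa\in\bZ^d,\qquad
E:=N^{(d-1)/2}h^{k+1}\|u\|_{k+1}.
\end{equation}
Here $\|u\|_{k+1}\sim\prod_r(1+|\kappa_r|)^{k+1}$ does not depend on $t$. Fix an integer $c_0\ge1$ such that
\begin{equation}\label{c0}
2^{c_0}a_m\ge2(K+1)\sum_ra_r\qquad\forall m\in\cM,
\end{equation}
and put $n_0=J+c_0$.

Suppose first that $|\kappa|_\infty\le2^J$, and fix $m\in\cM$. Let $l'$ be such that $n=N-|l'|\ge n_0$. Consider a cell of level $n$ in $x_m$, with right endpoint $\bar x$ and reference coordinate $\xi\in[-1,1]$. On this cell define
\begin{equation}\label{y}
y_{l'}(x,t)=(T_{m,l'}u)(\bar x,x',t)\,(L_{k+1}-L_k)(\xi).
\end{equation}
Since $|l'|\le J$, the function $y_{l'}$ belongs to $V_J$ in each variable $x_r$, $r\ne m$. We may therefore define
\begin{equation}\label{w0}
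w_0=S'\sum_{N-|l'|\ge n_0}y_{l'},\qquad S'=\prod_{r\ne m}S^r .
\end{equation}
An empty sum is zero. Lemma~\ref{lem:S} shows that
\begin{equation}\label{moments}
Q'_{l''}S'y_{l'}=Q'_{l''}y_{l'}=\begin{cases}y_{l'},&l''=l',\\0,&l''\neq l',\end{cases}
\qquad\mbox{whenever }|l''|\le J .
\end{equation}

A translation by $2^{-n_0}$ in $x_m$ multiplies $u$, and hence each $y_{l'}$, by $e^{2\pi\ii\kappa_m2^{-n_0}}$. So the Fourier coefficients $\hat w_0(\omega)$, $\omega\in\bZ^d$, vanish unless
\[
\omega_m\in\kappa_m+2^{n_0}\bZ\qquad\mbox{and}\qquad|\omega_r|\le K2^J\quad(r\ne m).
\]
If in addition $\omega_m\ne\kappa_m$, then \eqref{c0} and $|\kappa|_\infty\le2^J$ give
\begin{equation}\label{nonres}
|a\cdot(\omega-\kappa)|\ge\frac12a_m|\omega_m-\kappa_m|\ge\frac13a_m|\omega_m|>0 .
\end{equation}
We define the correction function $w^m$ by
\begin{equation}\label{wm}
\hat w^m(\omega)=\frac{a_m\omega_m}{a\cdot(\omega-\kappa)}\,\hat w_0(\omega)
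\end{equation}
at these frequencies, and by $\hat w^m(\omega)=0$ at all others.

\begin{lemma}\label{lem:wm}
Let $|\kappa|_\infty\le2^J$, $m\in\cM$ and $z=w^m-w_0$. Then $z$ is a periodic $H^1$ function, and
\begin{gather}
\|w^m\|+\|z\|\lesssim E,\qquad\|\partial_mz\|+\sum_{r\ne m}\|\partial_rw^m\|\lesssim2^JE,\label{w1}\\
\cT_m(u-w_0)\lesssim2^{J/2}E,\label{w2}\\
|\cR(w^m;\phi)|\lesssim|\kappa|_\infty E\|\phi\|\qquad\forall\phi\in V_h.\label{w3}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{T3} and \eqref{y}, $\|y_{l'}\|\lesssim h^{k+1}\|u\|_{k+1}$. The $y_{l'}$ are mutually orthogonal and there are $O(N^{d-1})$ of them, so $\|w_0\|\lesssim E$. By \eqref{nonres}, $|\hat w^m|\le3|\hat w_0|$. At the frequencies in \eqref{wm},
\[
\hat z(\omega)=\frac{a\cdot\kappa-\sum_{r\ne m}a_r\omega_r}{a\cdot(\omega-\kappa)}\,\hat w_0(\omega),
\qquad\mbox{so}\qquad|\omega_m\hat z(\omega)|\lesssim2^J|\hat w_0(\omega)| .
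\]
The last bound also holds for $\omega_m=\kappa_m$, where $\hat z=-\hat w_0$. Since $|\omega_r|\le K2^J$ for $r\neq m$, we obtain $z\in H^1$ and \eqref{w1}.

To prove \eqref{w2}, let $|l'|\le N$ and $n=N-|l'|$. If $n\ge n_0$, then $Q'_{l'}w_0=y_{l'}$ by \eqref{moments}. The operator $I-P_n^m$ retains only the $L_{k+1}$ term of \eqref{y}, and $L_{k+1}(1)=1$. Hence
\[
T_{m,l'}(u-w_0)=0\qquad\mbox{for }n\ge n_0 .
\]
If $n<n_0$, then $w_0^-=0$ on $\Gamma_m^n$, because $(L_{k+1}-L_k)(1)=0$. Thus $T_{m,l'}w_0=-(P_n^mQ'_{l'}w_0)^-$. The inverse trace inequality and \eqref{T3} give
\[
\cT_m(u-w_0)^2\lesssim2^{n_0}\sum_{|l'|\le N}\big(h^{2k+2}\|u\|_{k+1}^2+\|Q'_{l'}w_0\|^2\big)\lesssim2^JE^2 .
\]

For \eqref{w3}, we first show that
\begin{equation}\label{null}
B_m(w_0,\phi)=0\qquad\forall\phi\in V_h .
\end{equation}
The left side is a sum of terms $B_m(Q'_{l''}S'y_{l'},\phi_{l''})$ with $n=N-|l'|\ge n_0$. By \eqref{moments}, only $l''=l'$ and $|l''|>J$ can contribute. In both cases $N-|l''|\le n$, so $\phi_{l''}$ belongs to $V_n$ in $x_m$. On each cell of level $n$, the function $Q'_{l''}S'y_{l'}$ is a multiple of $L_{k+1}-L_k$. It is therefore orthogonal to $\partial_m\phi_{l''}$, and its left trace vanishes on $\Gamma_m^n$, which contains all jumps of $\phi_{l''}$ in the direction $m$. This proves \eqref{null}.

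The function $z$ has no jumps, and $w^m$ has none in the directions $r\ne m$. Integration by parts and \eqref{null} give $\cR(w^m;\phi)=(g,\phi)$, where
\[
g=\partial_tw^m+a_m\partial_mz+\sum_{r\ne m}a_r\partial_rw^m .
\]
Since $\partial_tw^m=-2\pi\ii(a\cdot\kappa)w^m$, we have
\[
\hat g(\omega)=2\pi\ii\big(a\cdot(\omega-\kappa)\,\hat w^m(\omega)-a_m\omega_m\hat w_0(\omega)\big).
\]
By \eqref{wm}, this vanishes unless $\omega_m=\kappa_m$, and there it equals $-2\pi\ii a_m\kappa_m\hat w_0(\omega)$. Hence $\|g\|\lesssim|\kappa|_\infty E$.
\end{proof}

The interpolation function for the solution \eqref{mode} is
\begin{equation}\label{uI1}
u_I=P(u-w),\qquad
w=\begin{cases}\sum_{m\in\cM}w^m,&|\kappa|_\infty\le2^J,\\0,&|\kappa|_\infty>2^J.\end{cases}
\end{equation}

\begin{remark}\rm
Expanding the multiplier in \eqref{wm} as a geometric series gives, apart from the frequencies with $\omega_m=\kappa_m$,
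\[
w^m=\sum_{i\ge0}\Big(-(a_m\partial_m)^{-1}\Big(\partial_t+\sum_{r\ne m}a_r\partial_r\Big)\Big)^iw_0 .
\]
Each term cancels the residual of the previous one by an integration in $x_m$. This is the mechanism of the correction functions in \cite{CZ,CZZ}. Here a step gains only a constant factor at levels near $n_0$, so we sum the whole series.
\end{remark}

\subsection{Correction functions for variable velocity}

For variable velocity, the volume terms $(a_m(u-Pu),\partial_m\phi)$ no longer vanish. We call $a$ \emph{admissible} if each component $a_m$ satisfies one of the following conditions.
\begin{itemize}
\item[(A1)] $a_m\equiv0$.
\item[(A2)] $a_m$ has no zero in $\bar\Omega$.
\item[(A3)] $a_m=c\,(x_r-x_*)$ for some $r\ne m$, $c\ne0$ and $x_*\in[0,1]$. Moreover, there is $c_*>0$ such that $|L_{k+1}(\xi_*)|\ge c_*$ whenever $\xi_*\in[-1,1]$ is the reference coordinate of $x_*$ in a closed cell, of any level, that contains it.
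\end{itemize}
Let
\[
\eta=u-Pu,\qquad X_m=\bigoplus_{|l|\le N,\ l_m>J}W_l .
\]

\begin{lemma}\label{lem:weighted}
If $a$ is admissible, then for each $m$ there is $w^m\in X_m$, obtained from $\eta$ by a linear map independent of $t$, such that
\begin{equation}\label{weighted}
(a_m(\eta-w^m),\chi)=0\quad\forall\chi\in X_m,\qquad\|w^m\|\lesssim\|\eta\| .
\end{equation}
\end{lemma}
\begin{proof}
In case (A1), take $w^m=0$. In case (A2), take the orthogonal projection of $\eta$ onto $X_m$ with respect to the weight $|a_m|$.

In case (A3), multiplication by $a_m$ commutes with the projections in all variables other than $x_r$. Fix the levels in those variables, with $l_m>J$, and let $N-j$ be their sum. If $j\ge0$, the corresponding component of $X_m$ is $V_j$ in the variable $x_r$. By \eqref{slice}, the corresponding component of $\eta$ is orthogonal to $V_j$ in that variable. It therefore suffices to solve the following problem on each cell of level $j$, with a uniform bound $\|w\|\lesssim\|f\|$. Given $f\perp\bP_k$, find $w\in\bP_k$ such that
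\[
\int_{-1}^1(\xi-\xi_*)(f-w)\chi\,d\xi=0\qquad\forall\chi\in\bP_k .
\]
Here $\xi_*\in\mathbb R$ is the reference coordinate of $x_*$ relative to the cell. Let $f_{k+1}$ be the coefficient of $L_{k+1}$ in $f$, and set
\[
w=-f_{k+1}\sum_{i=0}^k\frac{(2i+1)L_i(\xi_*)}{(2k+3)L_{k+1}(\xi_*)}\,L_i .
\]
The projection of $f-w$ onto $\bP_{k+1}$ is then a multiple of $\sum_{i=0}^{k+1}(2i+1)L_i(\xi_*)L_i$. This polynomial is orthogonal to every element of $\bP_{k+1}$ that vanishes at $\xi_*$, so $w$ solves the problem. The quotients $L_i(\xi_*)/L_{k+1}(\xi_*)$ are bounded for $|\xi_*|\le1$ by (A3). They are bounded for $|\xi_*|\ge1$ because $L_{k+1}$ has no zero there and $i\le k$.
\end{proof}

For admissible velocity, the interpolation function is
\begin{equation}\label{uI2}
u_I=Pu+w,\qquad w=\sum_mw^m ,
\end{equation}
with $w^m$ from Lemma~\ref{lem:weighted}. To estimate its residual, we use the fact that a smooth coefficient couples different levels only weakly.

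\begin{lemma}\label{lem:comm}
Let $b$ be smooth on $\bar\Omega$. The constants below may depend on $b$. If $P_J^rv=0$ and $P_J^r\chi=\chi$ for some $r$, then
\begin{equation}\label{comm1}
|(bv,\chi)|\lesssim2^{-J}\|v\|\,\|\chi\| .
\end{equation}
If $v=Q'_{l''}v$, $\chi=Q'_{l'}\chi$ and $|l''|>|l'|$, then
\begin{equation}\label{comm2}
|(bv,\chi)|\lesssim2^{|l'|-|l''|}\|v\|\,\|\chi\| .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{comm1}, freeze $x_r$ in $b$ at the midpoint of each cell of level $J$. The frozen coefficient contributes nothing, and it differs from $b$ by $O(2^{-J})$.

For \eqref{comm2}, let $D=\{r\ne m:l''_r>l'_r\}$. For $r\in D$, the function $\chi$ is a polynomial in $x_r$ on each cell of level $l''_r-1$, and $Q_{l''_r}$ annihilates $V_{l''_r-1}$. Approximation, the Leibniz rule and inverse inequalities give
\[
\|Q'_{l''}(b\chi)\|\lesssim\Big(\prod_{r\in D}2^{-(k+1)l''_r}\Big)\Big\|\Big(\prod_{r\in D}\partial_r^{k+1}\Big)(b\chi)\Big\|
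\lesssim\prod_{r\in D}2^{-(k+1)(l''_r-l'_r)}\|\chi\| .
\]
Finally, $\sum_{r\in D}(l''_r-l'_r)\ge|l''|-|l'|$.
\end{proof}

We can now estimate the residuals of both interpolation functions. Write
\[
M(u)=\sup_{0\le t\le T}\big(\|u\|_{k+1}+\|u_t\|_{k+1}\big).
\]

\begin{theorem}\label{thm:res}
The following bounds hold for all $\phi\in V_h$ and $t\in[0,T]$.

{\rm(a)} Let $a$ be constant, $\alpha_m=a_m\ge0$, and let $u$ and $u_I$ be given by \eqref{mode} and \eqref{uI1}. Then $\|u-u_I\|\lesssim E$ and
\[
|\cR(u-u_I;\phi)|\lesssim\big(2^{J/2}+\min\{|\kappa|_\infty,2^J\}\big)E\,\tn{\phi}.
\]

{\rm(b)} Let $a$ be admissible, and let $u_I$ be given by \eqref{uI2}. Then $\|u-u_I\|\lesssim N^{(d-1)/2}h^{k+1}M(u)$ and
\[
|\cR(u-u_I;\phi)|\lesssim N^{3(d-1)/2}h^{k+1/2}M(u)\,\tn{\phi}.
\]
\end{theorem}
\begin{proof}
(a) The first bound follows from \eqref{approx} and \eqref{w1}. Since $u-u_I=w+(I-P)(u-w)$,
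\[
\cR(u-u_I;\phi)=\cR(w;\phi)+B\big((I-P)(u-w),\phi\big).
\]
If $|\kappa|_\infty>2^J$, then $w=0$, and \eqref{T3} gives $\cT_m(u)\lesssim2^{N/2}E\le2^JE$. The claim follows from \eqref{T1}.

If $|\kappa|_\infty\le2^J$, fix $m\in\cM$ and let $w_0$ and $z$ be as in Lemma~\ref{lem:wm}. By \eqref{w2}, \eqref{T2} and \eqref{w1},
\[
\cT_m(u-w)\le\cT_m(u-w_0)+\cT_m(z)+\sum_{r\in\cM\setminus\{m\}}\cT_m(w^r)\lesssim2^{J/2}E .
\]
The claim follows from \eqref{T1} and \eqref{w3}.

(b) Put $v=u-u_I=\eta-w$ and $E_1=N^{(d-1)/2}h^{k+1}M(u)$. By \eqref{approx}, Lemma~\ref{lem:weighted} and the inverse trace inequality for $w$,
\[
\|v\|+\|v_t\|+h^{1/2}\|v^\pm\|_{L^2(\Gamma_m)}\lesssim E_1 .
\]
Since $|a_m|\le\alpha_m\lesssim1$, the time derivative and the face terms of $\cR(v;\phi)$ are $\lesssim h^{-1/2}E_1\tn{\phi}$. It remains to estimate $(a_mv,\partial_m\phi)$ for each $m$.

The components $\phi_{l'}$ with $|l'|\ge N-J$ belong to $V_J$ in $x_m$. By the inverse inequality, their total contribution is $\lesssim2^JE_1\|\phi\|$. The other components give $(a_mv,\chi)$, where
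\[
\chi=\sum_{|l'|<N-J}\partial_m\phi_{l'}\in V_h,\qquad\|\chi\|\lesssim2^N\|\phi\| .
\]
For $r\ne m$ we have $P_J^r\chi=\chi$ and $P_J^rw^r=0$. Hence \eqref{comm1} gives
\[
|(a_mw^r,\chi)|\lesssim2^{N-J}E_1\|\phi\|\le2^JE_1\|\phi\| .
\]
Next, $(I-P_J^m)\chi\in X_m$, so \eqref{weighted} gives
\[
(a_m(\eta-w^m),\chi)=\big(a_m((I-P_J^m)\eta-w^m),P_J^m\chi\big)+(a_mP_J^m\eta,P_J^m\chi).
\]
By \eqref{comm1} with $r=m$, the first term on the right is $\lesssim2^JE_1\|\phi\|$.

In the second term, $P_J^m\eta$ is the sum of the $Q_lu$ with $|l|>N$ and $l_m\le J$. For such $l$, the multi-index $l''=(l_r)_{r\ne m}$ satisfies $|l''|>N-J$. Therefore \eqref{comm2}, \eqref{slice2} and \eqref{Ql} give
\begin{align*}
|(a_mP_J^m\eta,P_J^m\chi)|
&\lesssim\sum_{|l|>N,\ l_m\le J}\ \sum_{|l'|<N-J}2^{|l'|-|l''|}\|Q_lu\|\;2^{N-|l'|}\|\phi_{l'}\|\\
&\le2^J\sum_{|l|>N}\|Q_lu\|\sum_{|l'|\le N}\|\phi_{l'}\|
\lesssim2^JN^{3(d-1)/2}h^{k+1}M(u)\|\phi\| .
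\end{align*}
Since $2^J\sim h^{-1/2}$, the proof is complete.
\end{proof}

\section{Error estimates}

We first show that the numerical solution stays close to any interpolation function with a small residual.

\begin{theorem}\label{thm:close}
Let $u$ solve \eqref{pde}, and let $u_h$ solve \eqref{scheme} with $u_h(0)=Pu_0$. Suppose that $u_I(t)\in V_h$ satisfies
\[
\|u-u_I\|\le\varepsilon,\qquad|\cR(u-u_I;\phi)|\le\varepsilon\tn{\phi}\quad\forall\phi\in V_h
\]
on $[0,T]$. Then $\|u_I-u_h\|+\|u-u_h\|\lesssim\varepsilon$ on $[0,T]$.
\end{theorem}
\begin{proof}
The function $\zeta=u_I-u_h$ satisfies $\cR(\zeta;\phi)=-\cR(u-u_I;\phi)$ for $\phi\in V_h$. Taking $\phi=\zeta$ and using \eqref{energy},
\[
\frac{d}{dt}\|\zeta\|^2+|\zeta|_\alpha^2\le C\|\zeta\|^2+2\varepsilon\big(\|\zeta\|+|\zeta|_\alpha\big).
\]
Hence $\frac{d}{dt}\|\zeta\|^2\lesssim\|\zeta\|^2+\varepsilon^2$. Also $\|\zeta(0)\|=\|P(u_I-u)(0)\|\le\varepsilon$. Gronwall's inequality and the triangle inequality finish the proof.
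\end{proof}

\subsection{The rate $k+3/4$ for constant velocity}

\begin{theorem}\label{thm:const}
Let $d\ge2$ and $k\ge0$. Let $a\in\mathbb R^d$ be constant and $\alpha_m=|a_m|$. Suppose that $u_0$ belongs to the periodic mixed Sobolev space of order $k+2$. Then
\begin{equation}\label{main1}
\max_{0\le t\le T}\|u-u_h\|\lesssim|\log h|^{(d-1)/2}\,h^{k+3/4}\,\|u_0\|_{k+2}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume that all $a_m\ge0$. Expand $u_0$ in a Fourier series, and apply Theorems~\ref{thm:res}(a) and \ref{thm:close} to each mode. With $\mu_\kappa=2^{J/2}+\min\{|\kappa|_\infty,2^J\}$, linearity and the Cauchy--Schwarz inequality give
\begin{align*}
\|u-u_h\|&\lesssim N^{(d-1)/2}h^{k+1}\sum_{\kappa\in\bZ^d}|\hat u_0(\kappa)|\,\mu_\kappa\prod_r(1+|\kappa_r|)^{k+1}\\
&\lesssim N^{(d-1)/2}h^{k+1}\|u_0\|_{k+2}\Big(\sum_{\kappa\in\bZ^d}\mu_\kappa^2\prod_r(1+|\kappa_r|)^{-2}\Big)^{1/2}.
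\end{align*}
The last sum is $\lesssim2^J$, because
\[
\mu_\kappa^2\lesssim2^J+\sum_r\min\{|\kappa_r|,2^J\}^2
\qquad\mbox{and}\qquad
\sum_{j\in\bZ}\frac{\min\{|j|,2^J\}^2}{(1+|j|)^2}\lesssim2^J .
\]
Since $2^{J/2}\sim h^{-1/4}$, this proves \eqref{main1}.
\end{proof}

The correction functions enter only the analysis. The scheme and its initial data are those of \cite{GC}. Compared with the estimate there, \eqref{main1} requires one more mixed derivative of $u_0$.

\subsection{Upper bounds for variable velocity}

\begin{theorem}\label{thm:var}
Let $d\ge2$, $k\ge1$ and $M(u)<\infty$. For every velocity considered in Section 2,
\begin{equation}\label{main2}
\max_{0\le t\le T}\|u-u_h\|\lesssim|\log h|^{(d-1)/2}\,h^k\,M(u).
\end{equation}
If $a$ is admissible, then
\begin{equation}\label{main3}
\max_{0\le t\le T}\|u-u_h\|\lesssim|\log h|^{3(d-1)/2}\,h^{k+1/2}\,M(u).
\end{equation}
\end{theorem}
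\begin{proof}
The bound \eqref{main2} is the elementary one. Take $u_I=Pu$ in Theorem~\ref{thm:close}, and use \eqref{approx} and $\|\partial_m\phi\|\lesssim h^{-1}\|\phi\|$. The bound \eqref{main3} follows from Theorems~\ref{thm:res}(b) and \ref{thm:close}.
\end{proof}

\subsection{Sharpness of the rate $k$}

The proof of Lemma~\ref{lem:weighted} breaks down when the zero of $a_m$ is a Gauss point. The following theorem shows that a full order can then be lost.

\begin{theorem}\label{thm:lower}
Let $a_1=b(x_2)$, and let the other components of $a$ be arbitrary. Suppose that there are an integer $j\ge0$ and a real polynomial $p\in\bP_k$ such that
\begin{equation}\label{hyp}
p(0)=p(1),\qquad bp\perp V_j,\qquad2^{j+1}k>k+1 .
\end{equation}
Let $u\in C^{k+2}(\bar\Omega\times[0,T])$ be a real solution of \eqref{pde}, and set
\[
U(x_1,t)=\int u(x,t)\,b(x_2)p(x_2)\,dx_2\cdots dx_d .
\]
If $\partial_1^{k+1}U\not\equiv0$, then there are $c>0$ and $N_0$ such that
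\begin{equation}\label{main4}
\max_{0\le t\le T}\|u-u_h\|\ge c\,h^k\qquad\mbox{for all }N\ge N_0 .
\end{equation}
This holds for all flux parameters $\alpha_m$ and for every choice of $u_h(0)\in V_h$.
\end{theorem}
\begin{proof}
Let $q=2^{j+1}$, and divide $(0,1)$ into $q$ equal intervals. There is a function $\theta$, of degree at most $k-1$ on each interval, such that
\begin{equation}\label{theta}
\int_0^1\theta(s)s^i\,ds=0\quad(0\le i\le k),\qquad\int_0^1\theta(s)s^{k+1}\,ds=(k+1)! .
\end{equation}
Indeed, if these $k+2$ moments were linearly dependent, a nonzero polynomial of degree at most $k+1$ would be orthogonal to $\bP_{k-1}$ on each interval. It would then have at least $qk>k+1$ zeros, which is impossible. Put $\Theta(s)=\int_0^s\theta$, so that $\Theta(0)=\Theta(1)=0$.

Choose $t_1\in(0,T]$ such that
\[
G(x_1):=\int_0^{t_1}\partial_1^{k+1}U(x_1,t)\,dt\not\equiv0 .
\]
Let $N>j$, $H=qh$ and $s_i=iH$ for $0\le i<1/H$. Define
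\[
\Phi(x_1)=G(s_i)\,\Theta\Big(\frac{x_1-s_i}{H}\Big)\quad\mbox{on }[s_i,s_i+H],\qquad\phi(x)=\Phi(x_1)p(x_2).
\]
Then $\Phi\in V_N$ and $p\in V_0$, so $\phi\in V_h$. The function $\phi$ is continuous and periodic, so all its jumps vanish. Both $\phi$ and $\partial_2\phi$ are bounded independently of $N$.

By \eqref{theta}, $\Phi'\perp V_{N-j-1}$. By \eqref{hyp}, $bp\perp V_j$. Hence $a_1\partial_1\phi=\Phi'\,bp$ has components only in spaces $W_l$ with $l_1\ge N-j$ and $l_2\ge j+1$. That is,
\begin{equation}\label{perp}
a_1\partial_1\phi\perp V_h .
\end{equation}
The error $e=u-u_h$ satisfies $\cR(e;\phi)=0$. By \eqref{perp}, this reads
\begin{equation}\label{erreq}
\frac{d}{dt}(e,\phi)=(u,a_1\partial_1\phi)+(e,a_2\partial_2\phi).
\end{equation}

Taylor's formula and \eqref{theta} give
\begin{align*}
(u,a_1\partial_1\phi)&=\sum_iG(s_i)\int_0^1U(s_i+Hs,t)\theta(s)\,ds\\
&=H^{k+1}\sum_iG(s_i)\,\partial_1^{k+1}U(s_i,t)+O(H^{k+1}).
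\end{align*}
The integral of this expression over $(0,t_1)$ is $H^k\big(\|G\|_{L^2(0,1)}^2+O(H)\big)$. On the other hand, \eqref{erreq} bounds that integral by $C\max_{[0,T]}\|e\|$, with $C$ independent of $N$. This proves \eqref{main4}.
\end{proof}

\begin{remark}\rm
If $a_2\equiv0$, then \eqref{perp} shows that $(u_h,\phi)$ is constant in time for any values of the $1/H$ amplitudes in $\Phi$. The scheme thus has at least $1/H\sim h^{-1}$ independent conserved quantities that the differential equation does not have. The numerical flux cannot damp them, because $\phi$ has no jumps.
\end{remark}

\section{Examples}

We apply the preceding results to three standard velocity fields.

{\it Example} 1 (free streaming). Let $d=2D$, and set
\[
a_m=x_{D+m}-\tfrac12,\qquad a_{D+m}=0,\qquad1\le m\le D .
\]
Up to scaling, this is the kinetic equation $f_t+v\cdot\nabla_xf=0$ with a velocity box symmetric about the origin.

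{\it Example} 2 (solid body rotation). Let $d=2$ and $a=(x_2-\frac12,\ \frac12-x_1)$. The initial data are compactly supported in the open disc inscribed in $\Omega$.

\begin{corollary}\label{cor:kinetic}
Consider Example 1 or 2, with the upwind or the Lax--Friedrichs flux. If $k$ is odd, then \eqref{main3} holds for every smooth solution. If $k\ge2$ is even, then there are $C^\infty$ initial data and constants $c,C>0$ such that, for all small $h$,
\[
c\,h^k\le\max_{0\le t\le T}\|u-u_h\|\le C|\log h|^{(d-1)/2}h^k .
\]
\end{corollary}
\begin{proof}
The point $x_*=1/2$ has reference coordinate $0$ on level $0$, and reference coordinate $\pm1$ on all finer levels. For odd $k$ we have $L_{k+1}(0)\ne0$. So (A3) holds for every nonzero component, and Theorem~\ref{thm:var} applies.

Let $k\ge2$ be even. In Example 1, relabel the variables so that $a_1=x_2-\frac12$. Put $\xi=2x_2-1$ and $p=L_{k+1}(\xi)/\xi$. This is an even polynomial of degree $k$ in $\xi$, and $bp=L_{k+1}(\xi)/2\perp V_0$. Hence \eqref{hyp} holds with $j=0$.

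Take $u_0=\psi\,bp$, where $\psi\ge0$ is a nonzero smooth function supported in a small ball about the center of $\Omega$. Then $U(\cdot,0)$ is nonzero and compactly supported in $(0,1)$, so $\partial_1^{k+1}U\not\equiv0$. The two bounds are \eqref{main4} and \eqref{main2}.
\end{proof}

The data in this proof are not special. The lower bound holds for every smooth solution whose moment $\int u\,L_{k+1}(2x_2-1)\,dx_2\cdots dx_d$ depends on $x_1$ at some time. In Example 1 the loss can be avoided by shifting the velocity box. If the zero velocity is placed at $x_*=1/3$, its reference coordinate is $\pm1/3$ on every level. Since $L_3(1/3)=-11/27\neq0$, the estimate \eqref{main3} then holds for $k=2$.

{\it Example} 3 (shear flow). Let $k\ge1$ be arbitrary. Choose a nonzero real trigonometric polynomial $b$ orthogonal to $V_1$, which imposes only $2k+2$ linear conditions. Set $a=(b(x_2),0,\dots,0)$. Then \eqref{hyp} holds with $p=1$ and $j=1$. For $u_0=b(x_2)\cos2\pi x_1$ we have $\partial_1^{k+1}U\not\equiv0$, so \eqref{main4} applies. Consequently, for every $k\ge1$ and $d\ge2$, the exponent $k$ in \eqref{main2} cannot be improved, even for analytic, periodic, divergence-free velocities and analytic data.

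\section{Concluding remarks}

For constant velocity, correction functions raise the proven convergence rate of the sparse grid DG method from $k+1/2$ to $k+3/4$ in every dimension. For variable velocity, the worst-case rate is exactly $k$, and the rate $k+1/2$ holds for admissible fields. For free streaming on a symmetric velocity box and for solid body rotation, the parity of $k\ge1$ decides which of these two cases occurs.

We have not proved the optimal rate $k+1$ for constant velocity, and we do not claim that \eqref{main1} or \eqref{main3} is sharp. The remaining factor $h^{-1/4}$ in \eqref{main1} comes from levels near $(N/2,N/2,0,\dots,0)$. At these levels no direction dominates the others, and the denominator in \eqref{wm} can vanish. A further improvement would have to control these resonant frequencies. Extensions to hyperbolic systems and to nonlinear kinetic equations are also of interest.

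\end{document}
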